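\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,mathtools,amsthm,amssymb,microtype,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\maxcut}{maxcut}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A computational phase transition for Unique Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition function of a Unique Games instance weights each assignment by a factor $w$ per satisfied constraint. Coulson, Davies, Kolla, Patel and Regts approximated it for a range of $w$, and named two phase transitions of the Potts model as possible barriers to going further. We show that on graphs of large girth the computational threshold is exactly the second of these, the order--disorder point $w_o$, for every alphabet size $k\ge3$ and maximum degree $\Delta\ge3$. For $w<w_o$ and large constant girth we give a zero-free region and a deterministic fully polynomial-time approximation scheme. For $w\ge w_o$ and any girth, approximation within an exponential factor is NP-hard. The girth assumption cannot be dropped unless $\mathrm P=\mathrm{NP}$: for every fixed girth, NP-hardness begins strictly below $w_o$.
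\end{abstract}

\section{Introduction}

For the hard-core model on graphs of maximum degree $\Delta$, approximate counting turns from easy to NP-hard at the uniqueness threshold of the $\Delta$-regular tree~\cite{Weitz,Sly,SlySun}. Few results this sharp are known for models with three or more spins. We prove one for the partition function of Unique Games, which Coulson, Davies, Kolla, Patel and Regts~\cite{CDKPR} introduced in order to learn how far counting algorithms can be pushed on that problem.

\begin{definition}
A \emph{Unique Games instance} with alphabet $[k]$ is a simple graph $G=(V,E)$ with a permutation $\pi_{xy}=\pi_{yx}^{-1}$ of $[k]$ on each edge $xy$. An assignment $\sigma\in[k]^V$ \emph{satisfies} $xy$ if $\sigma_y=\pi_{xy}(\sigma_x)$. The partition function is
\[
Z(G;w)=\sum_{\sigma\in[k]^V}w^{|\{e\in E\,:\,\sigma\text{ satisfies }e\}|},
\]
and for $w\ge1$ the \emph{Gibbs measure} picks $\sigma$ with probability proportional to its term. We write $\cI(g)$ for the class of instances of maximum degree at most $\Delta$ and girth at least $g$.
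\end{definition}

The integers $k,\Delta\ge3$ are fixed throughout. With identity permutations, $Z$ is the partition function of the ferromagnetic Potts model. That model has a uniqueness threshold $w_u$ on the $\Delta$-regular tree and a larger order--disorder threshold
\[
w_o=\frac{k-2}{(k-1)^{1-2/\Delta}-1}\,.
\]
In~\cite{CDKPR}, $w_u$ is put forward as a likely limit for zero-free regions, and $w_o$ as a limit for algorithms if \#BIS is intractable. Our main results are as follows.

\begin{theorem}\label{thm:alg}
For every rational $w\in[1,w_o)$ there is a $g$ for which the following holds. Given an $n$-vertex instance $G\in\cI(g)$ and $\alpha\in(0,1)$, a deterministic algorithm computes $\xi$ with $e^{-\alpha}\le Z(G;w)/\xi\le e^{\alpha}$, and a randomized algorithm samples from the Gibbs measure within total variation distance $\alpha$. Both run in time polynomial in $n/\alpha$.
\end{theorem}

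\begin{theorem}\label{thm:hard}
For every $g$ there is an $\eps>0$ for which the following holds. For each $w>w_o-\eps$ there is a $c>0$ such that it is NP-hard to approximate $Z(G;w)$ within a factor $e^{cn}$ on $n$-vertex instances $G\in\cI(g)$.
\end{theorem}

Thus, if $\mathrm P\ne\mathrm{NP}$, the problem with weight $w\ge1$ is tractable for large girth if and only if $w<w_o$. For example, take $\Delta=3$ and $k=100$. The zero-free region of~\cite{CDKPR} reaches $w\approx2.2$, uniqueness fails at $w_u\approx20.9$, and the threshold is $w_o\approx27.0$.

This differs from the hard-core picture in two ways. The threshold lies beyond the uniqueness point. Also, locally tree-like graphs are not the hardest inputs: just below $w_o$ the problem is easy for large girth and NP-hard on general graphs.

Both theorems come from writing $Z$ as an expectation under subcritical bond percolation, in which each independent cycle of a cluster is worth a factor of at most $k$. For Theorem~\ref{thm:alg} we show that below $w_o$, on every graph of large girth, clusters keep an exponential tail even when each cycle is given its full worth. This estimate does not involve the permutations, so we need no correlation inequality for the instance. For Theorem~\ref{thm:hard} we show that long-range correlation between vertices of spare degree always gives a reduction from \textsc{Max-Cut}. Short cycles whose constraints leave exactly one solution favour the ordered phase, and they produce such correlation slightly below $w_o$.

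\subsection{Paper organization}

Section~\ref{sec:setup} sets up the percolation representation and deduces the main results from three technical theorems. Section~\ref{sec:interp} proves the zero-free region. Section~\ref{sec:reduction} gives the reduction and Section~\ref{sec:order} constructs its gadgets; neither uses Section~\ref{sec:interp}. Section~\ref{sec:conc} describes what remains open, and the appendix contains the standard algorithmic details.

\subsection{Related work}

For all graphs of maximum degree $\Delta$, Coulson et al.~\cite{CDKPR} prove zero-freeness near $[1,1+(\log k-1)/\Delta]$. Following~\cite{BCHPT}, they also reach $w=k^{(2-8/\sqrt\Delta)/\Delta}$ when $k\ge\Delta^{\Omega(\Delta^{3/2})}$.

Much more is known about the Potts model. Carlson et al.~\cite{CDF} give algorithms beyond $w_u$ when $k$ and $\Delta$ are large. Random regular graphs are treated in~\cite{HJP} for large $k$, and for all $k$ by Galanis and \v Stefankovi\v c~\cite{GS}, who note that an algorithm up to $w_o$ on worst-case graphs is not known. Narang~\cite{Narang} gives low-temperature algorithms under threshold-rank or girth assumptions. Above $w_o$ the Potts model is \#BIS-hard~\cite{GSVY}, but Liu and Yin~\cite{LiuYin} approximate it on bounded-degree graphs in time $\exp(\widetilde O(n^{1/3}))$. A proof of the Unique Games Conjecture has been announced~\cite{OpenAI}; we do not use it.

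Several of our tools are borrowed. The two-spin model $Y_q$ below is the rank-two approximation of Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC}. They used it, together with the Lee--Yang theorem, to study the free energy of the random cluster model on regular graphs of large girth. We use it to bound individual clusters. Deducing locality for the Ising model from Lee--Yang is as in~\cite{LSS}. Reductions from \textsc{Max-Cut} by gadgets with several phases go back to Sly~\cite{Sly}. The idea of tuning a gadget until its ordered and disordered phases coexist is due to Goldberg and Jerrum~\cite{GJ}.

\section{From the partition function to percolation}\label{sec:setup}

Put $v=w-1$ and $\lambda=v/(k+v)$. The weight of an edge $e$ equals $(1+v/k)(1-\lambda+\lambda k\ind{e\text{ is satisfied}})$, so
\[
Z(G;w)=k^{|V|}(1+v/k)^{|E|}\,\Xi(G),\qquad
\Xi(G):=\EE_\sigma\prod_{e\in E}\big(1-\lambda+\lambda k\ind{\sigma\text{ satisfies }e}\big),
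\]
with $\sigma$ uniform. Isolated vertices do not affect $\Xi$. At $w=w_o$ the value of $\lambda$ is
\begin{equation}\label{eq:lambdao}
\lambda_o=\frac{\sinh x}{\sinh((\Delta-1)x)}<\frac1{\Delta-1},\qquad\text{where }x=\frac{\log(k-1)}\Delta .
\end{equation}

Let $\gamma$ be a connected subgraph of $G$, possibly a single vertex, with $|\gamma|$ vertices and $\|\gamma\|$ edges. Write $\cyc(\gamma)=\|\gamma\|-|\gamma|+1$. Let $\sat(\gamma)$ count the assignments to $V(\gamma)$ that satisfy every edge of $\gamma$, and put $\chi(\gamma)=k^{\|\gamma\|-|\gamma|}\sat(\gamma)$. Such an assignment is determined by its value at one vertex, and on a tree every value is possible. Hence
\begin{equation}\label{eq:chi}
0\le\chi(\gamma)\le k^{\cyc(\gamma)},\qquad\text{and }\chi(\gamma)=1\text{ if $\gamma$ is a tree.}
\end{equation}
The \emph{clusters} of $A\subseteq E$ are the components of $(V,A)$. Define $\sat(A)$ and $\chi(A)$ as products over clusters. Expanding the product that defines $\Xi$ gives
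\begin{equation}\label{eq:rc}
\Xi(G)=\sum_{A\subseteq E}\lambda^{|A|}(1-\lambda)^{|E|-|A|}\chi(A).
\end{equation}

For $w\ge1$ let $\varphi_G$ be the probability measure on edge sets proportional to the terms of~\eqref{eq:rc}, that is, to $v^{|A|}\sat(A)$. If we draw $A$ from $\varphi_G$ and then a uniform assignment satisfying $A$, the assignment has the Gibbs distribution, because $\sum_Av^{|A|}\ind{\sigma\text{ satisfies }A}$ is the weight of $\sigma$. This is the Edwards--Sokal coupling.

Let $t(\gamma)$ be the number of edges of $G$ that meet $V(\gamma)$, and put
\[
p_\lambda(\gamma)=\lambda^{\|\gamma\|}(1-\lambda)^{t(\gamma)-\|\gamma\|}.
\]
For $\lambda\in[0,1]$ this is the probability that $\gamma$ is a cluster of bond percolation on $G$ with parameter $\lambda$. Write $G-\gamma$ for $G$ with the vertices of $\gamma$ removed, and $G\setminus e$ for $G$ with the edge $e$ removed. Then
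\begin{equation}\label{eq:clusterlaw}
\varphi_G(\gamma\text{ is a cluster})=p_\lambda(\gamma)\chi(\gamma)\,\Xi(G-\gamma)/\Xi(G).
\end{equation}

We also need the two-spin model of~\cite{BBC}. For real $q>2$, $v\ge0$ and a graph $H=(V,E)$, let $w'=1+v/(q-1)$ and
\[
Y_q(H)=\sum_{S\subseteq V}y_H(S),\qquad y_H(S)=w^{e(S)}(w')^{e(V\setminus S)}(q-1)^{|V\setminus S|},
\]
where $e(S)$ counts the edges inside $S$. This is a ferromagnetic Ising model: if $\partial S$ is the edge boundary of $S$, then
\begin{equation}\label{eq:ising}
y_H(S)=y_H(\emptyset)\,(ww')^{-|\partial S|/2}\prod_{x\in S}\frac{(w/w')^{\deg(x)/2}}{q-1}.
\end{equation}
The factor of a vertex of degree at most $\Delta$ is at most $z(q,v):=(w/w')^{\Delta/2}/(q-1)$. This quantity is strictly increasing in $v$, and $z(k,v)=1$ exactly when $w=w_o$.

Here are the technical results.

\begin{theorem}\label{thm:zero}
For every $w^*\in[1,w_o)$ there are $g$ and $\eta>0$ such that $Z(G;w)\ne0$ for all $G\in\cI(g)$ and all complex $w$ within distance $\eta$ of $[1,w^*]$.
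\end{theorem}

\begin{definition}\label{def:lro}
An \emph{$r$-port} is an ordered $r$-tuple of distinct vertices of degree at most $\Delta-1$. We say that $\cI(g)$ has \emph{long-range order at $w$} if there are $r\in\{1,2\}$, $f\colon[k]^r\to\{0,1\}$ and $c>0$ with the following property. For every $N$, some instance in $\cI(g)$ has disjoint $r$-ports $P_1,\dots,P_N$ such that $\Cov(f(\sigma_{P_i}),X)\ge c$ for all $i$. Here $\sigma$ has the Gibbs distribution, and $X$ is a $[0,1]$-valued random variable on the same probability space that does not depend on $i$.
\end{definition}

\begin{theorem}\label{thm:reduction}
If $\cI(g)$ has long-range order at $w>1$, then for some $c>0$ it is NP-hard to approximate $Z(G;w)$ within a factor $e^{cn}$ on $\cI(g)$.
\end{theorem}

\begin{theorem}\label{thm:order}
For every $g$ there is an $\eps\in(0,w_o-1)$ such that $\cI(g)$ has long-range order at every $w>w_o-\eps$.
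\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:alg} and~\ref{thm:hard}]
Theorem~\ref{thm:hard} is the combination of Theorems~\ref{thm:reduction} and~\ref{thm:order}. Theorem~\ref{thm:alg} follows from Theorem~\ref{thm:zero} and its proof by polynomial interpolation~\cite{Barvinok,PR}, as described in Appendix~\ref{app}.
\end{proof}

\section{Polynomial interpolation}\label{sec:interp}

The zero-free region rests on the following fact about ordinary percolation.

\begin{lemma}\label{lem:perc}
For every $\lambda^*\in(0,\lambda_o)$ there are $a,M,g_0>0$ such that
\[
\sum_{\gamma\ni u}p_\lambda(\gamma)\,k^{\cyc(\gamma)}e^{a|\gamma|}\le M
\]
for every $\lambda\in[0,\lambda^*]$, every graph $H$ of maximum degree at most $\Delta$ and girth at least $g_0$, and every vertex $u$. The sum is over the connected subgraphs of $H$ that contain $u$.
\end{lemma}

We first deduce Theorem~\ref{thm:zero} and then prove the lemma.

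\subsection{Proof of Theorem~\ref{thm:zero}}\label{sec:zeroproof}

Choose $\lambda^*<\lambda_o$ larger than the value of $\lambda$ at $w^*$, and take $a,M,g_0$ from Lemma~\ref{lem:perc}. We may assume $a\le1$. Put $\eps=a/(6\Delta)$ and choose $g\ge g_0$ with $Me^{-ag/2}\le\eps$. The set
\[
U=\{\lambda\in\mathbb C:|\lambda|<\lambda^*,\ |1-\lambda|<e^\eps(1-|\lambda|)\}
\]
is open and contains $[0,\lambda^*)$. It therefore suffices to show, for $\lambda\in U$, $H\in\cI(g)$ and each edge $e$ of $H$, that
\begin{equation}\label{eq:induction}
\Xi(H)\ne0\qquad\text{and}\qquad\Big|\frac{\Xi(H)}{\Xi(H\setminus e)}-1\Big|\le\eps.
\end{equation}

We use induction on the number of edges. If there are none then $\Xi(H)=1$. Otherwise~\eqref{eq:rc} gives
\[
\Xi(H)-\Xi(H\setminus e)=\sum_{A\ni e}\lambda^{|A|}(1-\lambda)^{|E(H)|-|A|}\big(\chi(A)-\chi(A\setminus e)\big).
\]
Grouping the terms by the cluster $\gamma$ that contains $e$, we obtain
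\[
\frac{\Xi(H)}{\Xi(H\setminus e)}-1=\sum_{\gamma\ni e}p_\lambda(\gamma)\big(\chi(\gamma)-\chi(\gamma\setminus e)\big)\frac{\Xi(H-\gamma)}{\Xi(H\setminus e)},
\]
where $\chi(\gamma\setminus e)$ is the product over the one or two components of $\gamma\setminus e$.

By~\eqref{eq:chi} the middle factor has modulus at most $k^{\cyc(\gamma)}$, and it vanishes when $\gamma$ is a tree. So only terms with $|\gamma|\ge g$ remain. Since $\lambda\in U$, we have $|p_\lambda(\gamma)|\le p_{|\lambda|}(\gamma)e^{\eps t(\gamma)}$. The graph $H-\gamma$ arises from $H\setminus e$ by deleting $t(\gamma)-1$ edges and some isolated vertices. By induction the last factor has modulus at most $(1-\eps)^{-t(\gamma)}\le e^{2\eps t(\gamma)}$. As $3\eps t(\gamma)\le3\eps\Delta|\gamma|=a|\gamma|/2$, Lemma~\ref{lem:perc} applied at an end of $e$ bounds the sum by $Me^{-ag/2}\le\eps$. This proves the inequality in~\eqref{eq:induction}, and hence also $\Xi(H)\ne0$.\qed

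\subsection{Proof of Lemma~\ref{lem:perc}}

We compare with $Y_q$ for some $q$ slightly less than $k$. The cluster probabilities of that model sum to one, and moving from $q$ to $k$ gains an exponential factor. The comparison needs the following estimate.

\begin{lemma}\label{lem:local}
Let $q>2$ and $v^*\ge0$ satisfy $z(q,v^*)<1$, and let $\eps>0$. There is a $g_0$ such that $Y_q(H)\le e^\eps(1+v/q)\,Y_q(H\setminus e)$ for all $v\in[0,v^*]$, all graphs $H$ of maximum degree at most $\Delta$ and girth at least $g_0$, and all edges $e$.
\end{lemma}

\begin{proof}
Expanding $w=1+v$ and $w'=1+v/(q-1)$ on each edge gives
\begin{equation}\label{eq:Yrc}
Y_q(H)=\sum_{A\subseteq E(H)}v^{|A|}\prod_{\text{clusters }\gamma\text{ of }A}\big(1+(q-1)^{|\gamma|-\|\gamma\|}\big).
\end{equation}
In particular, a forest $(V,E)$ has $Y_q=q^{|V|}(1+v/q)^{|E|}$.

The Lee--Yang theorem~\cite{LY} states that for $b\in[0,1]$ the polynomial $\sum_Sb^{|\partial S|}\prod_{x\in S}z_x$ is nonzero when all $|z_x|<1$. Fix $\rho>1$ with $\rho^2z(q,v^*)<1$. By~\eqref{eq:ising}, for each subgraph $F$ of $H$,
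\begin{equation}\label{eq:LY}
\sum_Sy_F(S)\prod_{x\in S}\zeta_x\ne0\qquad\text{whenever all }|\zeta_x|\le\rho^2.
\end{equation}
So the function
\[
\psi_H(\zeta)=\sum_Sy_H(S)\zeta^{|S|}\Big/\sum_Sy_{H\setminus e}(S)\zeta^{|S|}
\]
is analytic for $|\zeta|\le\rho$.

We next bound it there. Fix $\zeta$, write $e=uu'$, and put
\[
Q(s,s')=\sum_Sy_{H\setminus e}(S)\,\zeta^{|S|}s^{\ind{u\in S}}(s')^{\ind{u'\in S}}.
\]
This is affine in each variable, and by~\eqref{eq:LY} it is nonzero for $|s|,|s'|\le\rho$. An affine function $h$ with no zero in $|s|\le\rho$ satisfies $|h(0)|\le\frac\rho{\rho-1}|h(1)|$. Hence $|Q|\le(\frac\rho{\rho-1})^2|Q(1,1)|$ on $\{0,1\}^2$, and each coefficient of $Q$ has modulus at most four times this bound. The denominator of $\psi_H$ is $Q(1,1)$. Its numerator is the sum of the four coefficients with weights $w,1,1,w'$. Thus $|\psi_H|\le M_0:=16(1+v^*)(\frac\rho{\rho-1})^2$.

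Finally, the low-order Taylor coefficients of $\psi_H$ are local. For $W\subseteq V(H)$ consider the power series $L(W)=\log\sum_{S\subseteq W}\zeta^{|S|}y_H(S)/y_H(\emptyset)$. By M\"obius inversion, $L(V(H))$ is the sum over all $W$ of $\widehat L(W)=\sum_{W'\subseteq W}(-1)^{|W\setminus W'|}L(W')$. The series $\widehat L(W)$ has three properties.
\begin{itemize}
\item It depends only on the edges meeting $W$.
\item It is $O(\zeta^{|W|})$, as one sees by giving each vertex its own variable.
\item It vanishes unless $W$ is connected, because $y_H(S)/y_H(\emptyset)$ is multiplicative over the components of $H[S]$.
\end{itemize}
The same holds for $H\setminus e$, and the sets $W$ avoiding $u$ and $u'$ cancel in $\log\psi_H$. Also $\psi_H(0)=w'$.

Let $T$ consist of the edges of $H$ with an end within distance $m$ of $\{u,u'\}$. We have shown that $\psi_H-\psi_T=O(\zeta^{m+1})$. The Schwarz lemma gives $|\psi_H(1)-\psi_T(1)|\le2M_0\rho^{-m-1}$. If the girth exceeds $2m+3$ then $T$ is a forest, so $\psi_T(1)=1+v/q$. Taking $m$ large proves the lemma.
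\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perc}]
Let $v\le v^*$ correspond to $\lambda\le\lambda^*$. Then $z(k,v^*)<1$, and $(\Delta-2)v^*<k$ by~\eqref{eq:lambdao}. Choose $q\in(2,k)$ so close to $k$ that $z(q,v^*)<1$ and $(\Delta-2)v^*<q$. The function $x(1+v^*/x)^{\Delta-1}$ is strictly increasing for $x>(\Delta-2)v^*$, so
\[
\kappa:=\frac qk\,\tau^{\Delta-1}<1,\qquad\text{where }\ \tau:=\frac{1+v^*/q}{1+v^*/k}\ge\frac{1+v/q}{1+v/k}\ge1.
\]
Put $a=\frac12\log(1/\kappa)$, and take $g_0$ from Lemma~\ref{lem:local} with $\eps=a/\Delta$.

Group~\eqref{eq:Yrc} by the cluster $\gamma$ of $u$. Applying Lemma~\ref{lem:local} to each of the $t(\gamma)\le\Delta|\gamma|$ edges meeting $\gamma$ in turn, we find
\begin{equation}\label{eq:sumone}
1\ge\sum_{\gamma\ni u}v^{\|\gamma\|}\frac{Y_q(H-\gamma)}{Y_q(H)}\ge\sum_{\gamma\ni u}v^{\|\gamma\|}q^{-|\gamma|}(1+v/q)^{-t(\gamma)}e^{-a|\gamma|}.
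\end{equation}
Since $\gamma$ is connected, $t(\gamma)\le(\Delta-1)|\gamma|+1$. Therefore
\[
p_\lambda(\gamma)k^{\cyc(\gamma)}=k\,v^{\|\gamma\|}k^{-|\gamma|}(1+v/k)^{-t(\gamma)}\le k\tau\,\kappa^{|\gamma|}\,v^{\|\gamma\|}q^{-|\gamma|}(1+v/q)^{-t(\gamma)}.
\]
As $\kappa=e^{-2a}$, the lemma follows from~\eqref{eq:sumone} with $M=k\tau$.
\end{proof}

\section{Hardness from long-range order}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:reduction}. We do not need to know what the phases of the gadget are. Compactness gives a set of at least two phases, and the freedom to choose permutations does the rest.

\subsection{The gadget}

\begin{lemma}\label{lem:gadget}
Suppose that $\cI(g)$ has long-range order at $w$. Then for some $r\in\{1,2\}$ there is a probability measure $\mathsf M$ on the distributions on $[k]^r$, with support $\cP$, such that:
\begin{enumerate}
\item $\cP$ has at least two elements, and if $r=2$ then both marginals of $p$ are constant as $p$ ranges over $\cP$;
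\item for every $D$, some $\Gamma_D\in\cI(g)$ has $D$ disjoint $r$-ports whose joint Gibbs distribution is pointwise within a factor $2$ of $\int p^{\otimes D}\,d\mathsf M(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$ and take $N$ large in Definition~\ref{def:lro}. By Ramsey's theorem we can select $j$ of the ports so that, for each $d\le j$, any two increasing $d$-tuples of them have distributions within $1/j$ of each other. Along a subsequence of $j$, the labels of the selected ports converge in finite-dimensional distributions to an infinite sequence $(\tau_i)$. All increasing $d$-tuples of $(\tau_i)$ have the same distribution. By Ryll-Nardzewski's theorem~\cite[Theorem~1.1]{Kallenberg}, such a sequence is a mixture of i.i.d.\ sequences. Let $\mathsf M$ be the mixing measure.

By Cauchy--Schwarz, the average of $f$ over any set of the ports has variance at least $c^2$. The same is then true for $(\tau_i)$, so $\EE_pf$ is not constant on $\cP$. Under a Gibbs measure each label has conditional probability at least $1/(kw^\Delta)$ given all the others. The limiting probabilities are therefore positive, and convergence gives the second property. Finally, if $r=2$ and some marginal is not constant on $\cP$, we keep only that coordinate of each port and set $r=1$.
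\end{proof}

Differences of elements of $\cP$ have zero sum in each coordinate. They thus lie in the span of the functions $\bigotimes_{i\le r}(\delta_{a_i}-\delta_{b_i})$, where $\delta_a$ is the indicator of the label $a$. So for one such function $\ell$, the inner product $\ell(p):=\langle\ell,p\rangle$ is not constant on $\cP$. Let $B=\max_\cP\ell-\min_\cP\ell>0$.

\subsection{Proof of Theorem~\ref{thm:reduction}}

For a permutation $\pi$ let $\phi_\pi(a,b)=k\ind{b=\pi(a)}-1$. Consider a path with $h\ge g$ edges whose permutations compose to $\pi$, and put $\mu=\lambda^h$. If its ends have labels $a$ and $b$, then summing over its interior gives the weight $k^{-1}(k+v)^h(1+\mu\phi_\pi(a,b))$.

A \emph{link} of type $\pi=(\pi_1,\dots,\pi_r)$ joins two $r$-ports coordinatewise by $r$ such paths. Put $\Phi_\pi=\bigotimes_i\phi_{\pi_i}$. Suppose that the two ports have independent labels with distributions $p,p'\in\cP$. Apart from a constant factor, the expected weight of the link is
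\[
W_\pi(p,p')=c_\pi+\mu^r\langle\Phi_\pi,p\otimes p'\rangle,\qquad c_\pi=1+O(\mu).
\]
By the first part of Lemma~\ref{lem:gadget}, $c_\pi$ does not depend on $p$ or $p'$. Here and below, $h$ is large and the constants in $O(\mu)$ depend only on $k$.

We have $\phi_{\mathrm{id}}-\phi_{(a\,b)}=k(\delta_a-\delta_b)\otimes(\delta_a-\delta_b)$, so $k^r\ell\otimes\ell$ is an integer combination of the $\Phi_\pi$. Since $\sum_\pi\Phi_\pi=0$, both $k^r\ell\otimes\ell$ and its negative are combinations with nonnegative integer coefficients. Call the corresponding multisets of links a \emph{positive} and a \emph{negative bundle}. Summing over such a bundle gives
\begin{equation}\label{eq:bundle}
\sum\log W_\pi(p,p')=b_\pm+(k\mu)^r\big(\pm\ell(p)\ell(p')+O(\mu)\big),
\end{equation}
where $b_\pm$ does not depend on $p$ or $p'$.

There is an $\eps_0>0$ such that it is NP-hard to approximate $\maxcut(J)$ within an additive $\eps_0m$ for cubic graphs $J$ with $m$ edges~\cite{BK}. Given $J$ and an integer $L$, build an instance $G_J$ as follows. For each vertex $x$ of $J$ take two copies $x^+,x^-$ of $\Gamma_D$. For each edge $xy$ and signs $s,s'$, join $x^s$ to $y^{s'}$ by $L$ bundles of sign $-ss'$. Every copy meets $3L$ bundles of each sign, and we choose $D$ so that each port is used by exactly one link. Then $G_J\in\cI(g)$.

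Now replace the distribution of the ports of each copy by the mixture in Lemma~\ref{lem:gadget}. This changes $\log Z(G_J;w)$ by at most $2|V(J)|\log2\le m$. Let $p_{x^s}$ be the mixture variable of the copy $x^s$, and put $d_x=\ell(p_{x^+})-\ell(p_{x^-})\in[-B,B]$. Given these variables, the links are independent. By~\eqref{eq:bundle} there is a constant $b$, independent of $J$, such that $\log Z(G_J;w)-bm$ is within $m$ of
\[
\log\int\exp\Big(L(k\mu)^r\Big(-\sum_{xy\in E(J)}d_xd_y+O(\mu)m\Big)\Big)\prod_{x,s}d\mathsf M(p_{x^s}).
\]

By multilinearity, the maximum of $-\sum d_xd_y$ on $[-B,B]^{V(J)}$ is $B^2(2\maxcut(J)-m)$. This bounds the integral from above. For a lower bound, fix a maximum cut and restrict each $p_{x^s}$ to the set where $\ell$ is within $\mu$ of its maximum or of its minimum, as the cut dictates. Both sets have positive $\mathsf M$-measure. It follows that
\[
\Big|\frac{\log Z(G_J;w)-bm}{L(k\mu)^r}-B^2\big(2\maxcut(J)-m\big)\Big|\le\Big(O(\mu)+\frac{C_\mu}L\Big)m,
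\]
where $C_\mu$ does not depend on $L$ or $J$.

Choose $h$ and then $L$ so that the right side is at most $\eps_0B^2m$. The gadget $\Gamma_D$ and a rational approximation of $b$ are then fixed finite objects, and $G_J$ has $n=O(m)$ vertices. For small $c>0$, an estimate of $\log Z(G_J;w)$ within $cn$ determines $\maxcut(J)$ within $\eps_0m$.\qed

\section{Long-range order}\label{sec:order}

We now prove Theorem~\ref{thm:order}. All the gadgets will be \emph{rotation instances}, meaning that every permutation is a power of the cycle $(2\,3\,\cdots\,k)$.

\subsection{The random cluster model of a rotation instance}

In a rotation instance the constant assignment $1$ satisfies every edge. If a connected subgraph $\gamma$ has any other satisfying assignment, then all $k-1$ rotations of that assignment also satisfy it. So either $\sat(\gamma)=k$, in which case we call $\gamma$ \emph{balanced}, or $\sat(\gamma)=1$. This is the notion of balance in gain graphs~\cite{Zaslavsky}.

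It follows that $\chi(\gamma)=k^{\nu(\gamma)}$, where $\nu(\gamma)$ equals $\cyc(\gamma)$ if $\gamma$ is balanced and $\cyc(\gamma)-1$ otherwise. Adding an edge $e$ to $A$ lowers the number of balanced clusters by zero or one. Hence
\[
s_e(A):=\frac{\sat(A\cup\{e\})}{\sat(A)}\in\{1/k,1\}\qquad\text{and}\qquad\chi(A\cup\{e\})=k\,s_e(A)\chi(A).
\]
In particular $\chi$ and $\Xi$ do not decrease when edges are added.

Using~\eqref{eq:lambdao}, fix $\bar\lambda\in(\lambda_o,1/(\Delta-1))$. For $\lambda\le\bar\lambda$, percolation on a graph of maximum degree at most $\Delta$ is dominated by a subcritical branching process. So there is a $c_0>0$ such that the cluster of a given vertex has $j$ vertices with probability $O(e^{-2c_0j})$. Define $\delta$ by $k^{2\delta}=e^{c_0}$, and call $\gamma$ \emph{thin} if $\cyc(\gamma)\le1+2\delta|\gamma|$. By~\eqref{eq:chi} there is a constant $C$ such that, for all $\lambda\le\bar\lambda$, $u$ and $j$,
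\begin{equation}\label{eq:thin}
\sum_{\gamma\ni u\text{ thin},\ |\gamma|\ge j}p_\lambda(\gamma)\chi(\gamma)\le Ce^{-c_0j}.
\end{equation}
By~\eqref{eq:clusterlaw} and the monotonicity of $\Xi$, the right side also bounds the $\varphi_H$-probability that the cluster of $u$ is thin and has at least $j$ vertices, for any rotation instance $H$ of maximum degree at most $\Delta$.

The next lemma bounds the weight of the ordered phase from below. Put $z=z(k,v)$ and $\rho=w/(w+k-2)<1$.

\begin{lemma}\label{lem:lower}
Let $G$ be a $\Delta$-regular graph on $N$ vertices.
\begin{enumerate}
\item If $w\ge w_o$, then identity permutations give $\Xi(G)\ge z^{(1-2/k)N}$.
\item Suppose that $1\le w\le w_o$, that $\rho^g\le1/4$, and that $m$ disjoint cycles of length $g$ in $G$ are designated \emph{special}. Then there is a rotation instance on $G$ in which every special cycle is unbalanced and $\Xi(G)\ge z^N(1+\lambda^g/2)^m$.
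\end{enumerate}
\end{lemma}

\begin{proof}
Take $m=0$ in the first part. On each special cycle put a nontrivial rotation on one edge and the identity on the others. Give all remaining edges independent uniform rotations.

We compute $\EE Z$ by fixing the set $S$ of vertices with label $1$. A random edge contributes $w$, $1$ or $w'=1+v/(k-1)$ when it has two, one or no ends in $S$. A special cycle that meets $S$ is cut into paths, and summing over their labels gives the same factors. A special cycle that avoids $S$ contributes $(k-1+v)^g-v^g$ instead of $(k-1+v)^g$. With $q=k$ and $\theta=(v/(k-1+v))^g$, we obtain
\[
\EE Z=\sum_Sy_G(S)\prod_{O\text{ special}}\big(1-\theta\ind{O\cap S=\emptyset}\big)
=\sum_Sy_G(S)\,z^{N-2|S|}\prod_{O\text{ special}}\big(1-\theta\ind{O\subseteq S}\big).
\]
The second equality replaces $S$ by its complement, using~\eqref{eq:ising} and regularity.

Put $\varpi_x=1/k$ for $x\in S$ and $\varpi_x=1-1/k$ otherwise. Checking the three kinds of edge shows that
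\[
\frac{y_G(S)}{k^N(1+v/k)^{|E|}}=\prod_x\varpi_x\prod_{xx'\in E}\Big(1-\lambda+\frac\lambda{\varpi_x}\ind{x,x'\text{ are on the same side of }S}\Big).
\]
Expand the edge product as in~\eqref{eq:rc}. If a special cycle $O$ lies in $S$, its edge factors multiply to $(kw/(k+v))^g$, and $\theta$ times this equals $(k\lambda)^g\rho^g$. The factor $1-\theta$ therefore has the same effect as multiplying the term $(k\lambda)^g$, in which all edges of $O$ are open, by $1-\rho^g$. Summing over $S$ shows that $\EE\,\Xi$ is the expectation, under percolation with parameter $\lambda$, of the product over clusters $\gamma$ of
\[
k^{\cyc(\gamma)-1}(1-\rho^g)^{j}z^{-|\gamma|}+\Big(\frac k{k-1}\Big)^{\cyc(\gamma)-1}z^{|\gamma|},
\]
where $j\le\cyc(\gamma)$ is the number of special cycles contained in $\gamma$.

In the first part $j=0$, and this factor is at least $\frac1kz^{-|\gamma|}+\frac{k-1}kz^{|\gamma|}\ge z^{(1-2/k)|\gamma|}$ by weighted AM--GM. Identity permutations maximize every $\chi(\gamma)$, so they do at least as well as the average.

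In the second part $z\le1$, and the factor is at least $z^{|\gamma|}(3/2)^j$. This is clear for $j=0$. For $j\ge1$ it follows from $3^{j-1}(3/4)^j+1\ge\frac2{\sqrt3}(3/2)^j$. The special cycles are fully open independently with probability $\lambda^g$. So $\EE\,\Xi\ge z^N(1+\lambda^g/2)^m$, and some instance does at least as well as the average.
\end{proof}

\subsection{Instances with a giant cluster}

There is an $\alpha>0$, depending only on $\Delta$ and $\delta$, such that with high probability every set of $j\le\alpha n$ vertices of a random $\Delta$-regular graph on $n$ vertices spans at most $(1+\delta)j$ edges~\cite[Theorem~4.16]{HLW}. For each fixed $R$, the girth is at least $R$ with probability bounded away from zero~\cite{Bollobas}. For large even $n$, let $G_0$ be a graph with both properties.

Increasing $g$ only strengthens Theorem~\ref{thm:order}, so we assume that $g\ge4$ is even and that $\rho^g\le1/4$ for all $w\le w_o$. Let $s\ge\max(g,1/\delta)$ be an integer and let $R>2s+1$. Choose $mg(\Delta-2)/2$ edges of $G_0$ at pairwise distance more than $2s$. A greedy choice achieves this with $m=\lceil\beta n\rceil$ and $gm\le n$, for some $\beta>0$ depending only on $\Delta$, $g$ and $s$. We also allow $m=0$.

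Delete the chosen edges and call their ends \emph{anchors}. Add $m$ new disjoint cycles of length $g$, which will be the special cycles. Join each new vertex to $\Delta-2$ anchors by \emph{spokes}, using each anchor once. The result is a $\Delta$-regular graph $G$ with at most $2n$ vertices. Consider any rotation instance on $G$ whose special cycles are unbalanced, and let $\cG$ be the event that some cluster has more than $\alpha n$ vertices.

\begin{lemma}\label{lem:structure}
The graph $G$ has girth at least $g$. A connected subgraph $\gamma$ is thin if $|\gamma|\le\alpha n$, and has $|\gamma|\ge s$ if $\nu(\gamma)>0$. Moreover, for $\lambda\le\bar\lambda$,
\begin{equation}\label{eq:disordered}
\Xi(G)\,\varphi_G(\cG^c)\le\exp\big(Cgm\,e^{-c_0s}+Cn\,e^{-c_0R}\big).
\end{equation}
\end{lemma}

\begin{proof}
Deleting leaves changes neither $\cyc(\gamma)$ nor $\nu(\gamma)$, so we may assume that $\gamma$ has minimum degree at least two. In $G_0$ without the chosen edges, the anchors are at pairwise distance more than $2s$. Each spoke of $\gamma$ therefore continues from its anchor along a path of $s$ vertices of $\gamma$ inside $G_0$, and these paths are disjoint. So $\gamma$ has at most $|\gamma|/s\le\delta|\gamma|$ spokes. If $|\gamma|\le\alpha n$ then it has at most $(1+\delta)|\gamma|$ other edges, and hence it is thin.

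If $\gamma$ has a spoke then $|\gamma|\ge s$. If it has none, then either it lies in $G_0$ and $|\gamma|\ge R$, or it is a special cycle and $\nu(\gamma)=0$. This proves the statements about $\nu$ and the girth.

The left side of~\eqref{eq:disordered} is the percolation expectation of $\prod_\gamma\chi(\gamma)\ind{|\gamma|\le\alpha n}$. Reveal the clusters one at a time, starting from a new vertex as long as one remains. At each step the unrevealed part is percolation on an induced subgraph. By~\eqref{eq:thin}, each of the at most $gm$ steps that start at a new vertex contributes a factor with conditional expectation at most $1+Ce^{-c_0s}$. The remaining steps, at most $n$ in number, take place in $G_0$. There $\chi(\gamma)=1$ unless $|\gamma|\ge R$, so the corresponding bound is $1+Ce^{-c_0R}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order} above \texorpdfstring{$w_o$}{the threshold}}

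Let $w>w_o$, and fix $\lambda_1$ with $\lambda_o<\lambda_1<\min(\lambda,\bar\lambda)$. Take $m=0$ and identity permutations. At the parameter $\lambda_1$ we have $z>1$. For large $R$, Lemma~\ref{lem:lower} and~\eqref{eq:disordered} then give $\varphi_{G_0}(\cG)\to1$ as $n\to\infty$.

To create ports, choose $a,b>0$ with $a+b\le1$ and $a\lambda+b\lambda^2=\lambda_1$. Independently keep each edge of $G_0$ with probability $a$, subdivide it once with probability $b$, and otherwise delete it. Call the result $H$, and let $A$ be percolation on $H$ with parameter $\lambda$. Let $A_0$ consist of the edges of $G_0$ that were kept and are open, or were subdivided and have both halves open. Then $A_0$ is percolation with parameter $\lambda_1$, and $\chi(A)=\chi(A_0)$.

Now reweight the law of $(H,A)$ by $\chi(A)$. Given $H$, the set $A$ has law $\varphi_H$ at $\lambda$. The set $A_0$ has law $\varphi_{G_0}$ at $\lambda_1$. Given $A_0$, its edges are subdivided independently with probability $b\lambda^2/\lambda_1$. So there are a constant $c_1>0$ and a fixed $H\in\cI(g)$ such that, with $\varphi_H$-probability at least $1/2$, some cluster contains at least $c_1n$ subdivision vertices.

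The subdivision vertices have degree two, so they are $1$-ports. There are between $c_1n$ and $\Delta n/2$ of them. Let $X$ be the fraction of them with label $1$. Given $A$, the clusters receive independent uniform labels, so $\Var X\ge c_2$ for some $c_2>0$ independent of $n$. This variance is the average of $\Cov(\ind{\sigma_x=1},X)\le1$ over the subdivision vertices $x$. At least a fraction $c_2/2$ of them therefore have covariance at least $c_2/2$, which is long-range order.\qed

\subsection{Proof of Theorem~\ref{thm:order} at and below \texorpdfstring{$w_o$}{the threshold}}

Put $\vartheta=\log(1+(\lambda_o/2)^g/2)$ and $\kappa=\delta\alpha/(8\Delta w_o^4)$. We choose the remaining constants in order.
\begin{itemize}
\item Take $s$ so large that $Cg\,e^{-c_0s}\le\vartheta/4$ and $2Ce^{-c_0s/2}\le\kappa$. This fixes $\beta$.
\item Take $R$ so large that $Ce^{-c_0R}\le\vartheta\beta/4$.
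\item Take $\eps$ so small that $\lambda\ge\lambda_o/2$ and $2\log(1/z)\le\vartheta\beta/4$ for all $w\in[w_o-\eps,w_o]$.
\end{itemize}
Fix such a $w$, let $m=\lceil\beta n\rceil$, and give $G$ the permutations from the second part of Lemma~\ref{lem:lower}. Together with~\eqref{eq:disordered}, that lemma gives $\varphi_G(\cG^c)\le e^{-\vartheta m/4}$.

We will delete edges until $\cG$ and $\cG^c$ both have constant probability. The deleted edges will be the ports. Deleting them optimally ensures that each one is still correlated with $\cG$ at the end.

For a spanning subgraph $H$ of $G$ let $b(H)=\varphi_H(\cG^c)$, and let $e$ be an edge of $G$ outside $H$. Under $\varphi_{H+e}$, the set $A\setminus e$ has density $(1+vs_e)/(1+v\EE_Hs_e)\le w$ with respect to $\varphi_H$. Also, $e$ is closed with probability at least $1/w$, and given this $A$ has law $\varphi_H$. Consequently
\begin{equation}\label{eq:step}
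b(H)/w\le b(H+e)\le w\,b(H).
\end{equation}
If $A\in\cG$ but $A\setminus e\notin\cG$, then $A\setminus e$ has a cluster of size in $(\alpha n/2,\alpha n]$. Such a cluster is thin, so by~\eqref{eq:thin} this has probability $o(1)$ as $n\to\infty$. Hence, uniformly in $H$ and $e$,
\begin{equation}\label{eq:cov}
b(H)-b(H+e)=\frac{v\Cov_H(s_e,\mathbf 1_\cG)}{1+v\EE_Hs_e}+o(1).
\end{equation}

Let $b_j$ be the maximum of $b(H)$ over the spanning subgraphs that omit exactly $j$ edges. Then $b_0\to0$, $b_{|E(G)|}=1$, and $b_j\le wb_{j-1}$ by~\eqref{eq:step}. From now on let $j$ be the first index with $b_j\ge1/(2w)$. Then $j\to\infty$ and $1/(2w^2)\le b_{j-1}<1/2$. We claim that
\begin{equation}\label{eq:gain}
b_j\ge b_{j-1}+\frac{v\kappa}{2w}-o(1).
\end{equation}

To prove this, let $H'$ attain $b_{j-1}$. By~\eqref{eq:thin}, with $\varphi_{H'}$-probability at least $1/2-o(1)$ there is a cluster $\gamma$ that has more than $\alpha n$ vertices and is not thin. It satisfies $\nu(\gamma)>2\delta\alpha n$. Fix a spanning tree of $\gamma$. If $\gamma$ is unbalanced, add one further edge of $\gamma$ that makes the tree unbalanced. Each of the other $\nu(\gamma)$ edges $e$ of $\gamma$ satisfies $A\setminus e\in\cG$ and $s_e(A\setminus e)=1$. Since $|E(G)|\le\Delta n$, some fixed edge $e$ has these two properties with probability at least $\delta\alpha/(2\Delta)$. For $H=H'\setminus e$, the density bound and~\eqref{eq:step} give
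\[
\varphi_H(\cG,\,s_e=1)\ge\frac{\delta\alpha}{2\Delta w}\qquad\text{and}\qquad b(H)\ge\frac1{2w^3}.
\]

On the other hand, if $s_e(A)=1$ then the cluster of $A\cup\{e\}$ containing $e$ has $\nu>0$. By Lemma~\ref{lem:structure}, one end of $e$ then lies in a cluster of $A$ with at least $s/2$ vertices. On $\cG^c$ this cluster is thin, so $\varphi_H(\cG^c,\,s_e=1)\le2Ce^{-c_0s/2}\le\kappa$. Therefore
\[
\Cov_H(s_e,\mathbf 1_\cG)=\Big(1-\frac1k\Big)\Big(\varphi_H(\cG,\,s_e=1)\,b(H)-\varphi_H(\cG^c,\,s_e=1)\,\varphi_H(\cG)\Big)\ge\frac{2\kappa-\kappa}2=\frac\kappa2 .
\]
Since $b_j\ge b(H)$, equation~\eqref{eq:cov} proves~\eqref{eq:gain}.

Finally, let $H$ attain $b_j$. Every one of its $j$ omitted edges $e$ has $b(H+e)\le b_{j-1}$. By~\eqref{eq:cov} and~\eqref{eq:gain}, each of them satisfies $\Cov_H(s_e,\mathbf 1_\cG)\ge\kappa/(3w)$ for large $n$. In the Edwards--Sokal coupling, $s_e(A)$ is the conditional probability given $A$ that $\sigma$ satisfies $e$. Thus
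\[
\Cov_H\big(\ind{\sigma\text{ satisfies }e},\mathbf 1_\cG\big)\ge\kappa/(3w).
\]
Orient the omitted edges arbitrarily. At least $j/(2\Delta k)$ of them are pairwise disjoint and carry the same permutation $\pi$. Their ends are $2$-ports of $H\in\cI(g)$. Definition~\ref{def:lro} now holds with $f(a,b)=\ind{b=\pi(a)}$ and $X=\mathbf 1_\cG$.\qed

\section{Conclusions}\label{sec:conc}

\subsection{Phase transitions}

Of the two barriers discussed in~\cite{CDKPR}, only $w_o$ is present on graphs of large girth. The zero-free region passes through $w_u$ for every $k$ and $\Delta$. At $w_o$ the obstruction is NP-hardness, so it does not depend on the complexity of \#BIS.

\subsection{What remains open}

We have not located the threshold for a fixed girth, and in particular not for all graphs of maximum degree $\Delta$. Our theorems show that NP-hardness on $\cI(g)$ begins strictly below $w_o$ and, if $\mathrm P\ne\mathrm{NP}$, that its starting point tends to $w_o$ as $g\to\infty$. The hard instances use permutations other than the identity, so they say nothing about the Potts model itself. It would be interesting to know which arrangement of short cycles lowers the threshold the most.

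\appendix
\section{Details for the proof of Theorem~\ref{thm:alg}}\label{app}

Take $g$ and $\eta$ from Theorem~\ref{thm:zero} with $w^*=w$. We use the following result of Barvinok~\cite[Section~2.2]{Barvinok}; see also~\cite[Appendix~A]{CDKPR}. Suppose that a polynomial $P$ of degree at most $N$ has no zero within distance $\eta$ of $[1,w]$. Then $\log P(w)$ can be computed within $\alpha$, in time polynomial in $N/\alpha$, from the first $m=O_{w,\eta}(1+\log(N/\alpha))$ Taylor coefficients of $\log P$ at $1$.

As in~\cite{PR}, these coefficients can be found in time $n^{O(1)}e^{O(m)}$. For $F\subseteq E$ let $L(F)=\log\Xi((V,F))$, a power series in $\lambda$, and put $\widehat L(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}L(F')$. Then $L(E)=\sum_F\widehat L(F)$. As in the proof of Lemma~\ref{lem:local}, $\widehat L(F)=O(\lambda^{|F|})$, and $\widehat L(F)=0$ unless $F$ is connected. There are $ne^{O(m)}$ connected sets of at most $m$ edges. For each of them, \eqref{eq:rc} gives $\widehat L(F)$ to order $m$ in time $e^{O(m)}$. Substituting $\lambda=(w-1)/(w+k-1)$ gives the required series, and with it the counting algorithm.

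To sample, we generate $A\sim\varphi_G$ one cluster at a time. Pick a vertex $u$ of the current graph $H$. Its cluster $\gamma$ has the law~\eqref{eq:clusterlaw}, and given $\gamma$ the rest of $A$ has law $\varphi_{H-\gamma}$. By~\eqref{eq:induction} and Lemma~\ref{lem:perc}, we have $|\gamma|\ge j$ with probability at most $Me^{-aj/2}$. So, at a cost of $\alpha/(2n)$ in total variation, we may restrict to clusters of size $O(1+\log(n/\alpha))$. There are polynomially many of these, and the counting algorithm computes their probabilities to relative error $\alpha/(8n)$. After at most $n$ such steps, we give each cluster a uniformly random satisfying assignment.\qed

\end{document}
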